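\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
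\newcommand{\coker}{\operatorname{coker}}

\title[The range of the HK conjecture]{Deaconu--Renault groupoids: Homology, $K$-theory, \\ and the range of Matui's HK conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ample groupoid, HK conjecture, Deaconu--Renault groupoid, higher-rank graph, Cantor minimal system}
\subjclass[2020]{Primary 46L80; Secondary 22A22, 37B05, 55N15}

\begin{document}

\begin{abstract}
We determine the ranks in which Matui's HK conjecture holds for ample Deaconu--Renault
groupoids. Given a subring $R$ of $\Q$, we prove that the conjectured isomorphism holds after
tensoring with $R$ for all such groupoids of rank $k$ if and only if every prime
$p \le (k+1)/2$ is invertible in $R$. For actions of $\Z^k$ by homeomorphisms the corresponding
bound is $p \le k/2$. In particular, the conjecture fails for a finite strongly connected
aperiodic $3$-graph and for a free minimal action of $\Z^4$ on the Cantor set, and neither rank
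can be lowered. We show that the $K$-theory of a $3$-graph algebra can depend on the
factorisation rules. We also prove that this never happens for row-finite $k$-graphs with one
vertex, and that all of these satisfy the conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our aim in this paper is to find the exact range of validity of Matui's HK conjecture amongst the
groupoids of actions of $\N^k$ by local homeomorphisms of zero-dimensional spaces. These
Deaconu--Renault groupoids include the path groupoids of $k$-graphs and the transformation
groupoids of Cantor $\Z^k$-systems. Their homology is computed by an explicit complex of length
$k$, so one would like to know how much of the $K$-theory of their $C^*$-algebras it determines.

The conjecture \cite[Conjecture~2.6]{Matui-2016} asserts that
\begin{equation}\label{eq:HK}
K_j(C^*_r(\G)) \cong \bigoplus_{i \ge 0} H_{2i+j}(\G) \qquad (j = 0,1)
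\end{equation}
whenever $\G$ is a minimal effective ample groupoid whose unit space is a Cantor set. Farsi,
Kumjian, Pask and Sims \cite{FKPS} proved~\eqref{eq:HK} for Deaconu--Renault groupoids of rank
at most two, and for one-vertex $k$-graphs satisfying a coprimality condition. They proposed rank
three as a place to look for counterexamples. Counterexamples of other kinds were later found by
Scarparo \cite{Scarparo} and Deeley \cite{Deeley}, using odometers of nonabelian groups. In the
positive direction, there are general results in low homological dimension \cite{PY1, BDGW}, and
the rational form of~\eqref{eq:HK} is known in great generality \cite{DW, PY2}. In particular,
the theorem of Proietti and Yamashita \cite{PY2} gives it for every Deaconu--Renault groupoid.
For Cantor $\Z^k$-systems the problem goes back to Forrest and Hunton \cite{FH}. Matui
\cite{Matui-2026} has recently verified~\eqref{eq:HK} for free actions of $\Z^3$, leaving higher
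ranks open. Liu, Rosenberg and Trevi\~no \cite{LRT} have found a four-dimensional tiling space
for which the Chern character fails to give an integral identification (see the account in
\cite[Section~1.2]{Matui-2026}), although~\eqref{eq:HK} asks only for an abstract isomorphism.

In Section~\ref{sec:DR} we show that the homology and the $K$-theory of a Deaconu--Renault
groupoid are the ordinary homology and the complex $K$-homology of a single spectrum. The
construction uses X.~Li's category of bisections \cite{Li}, and the idea of comparing the two
invariants through spectra is taken from \cite{PY2}. We deduce that in rank $k$ the
isomorphism~\eqref{eq:HK} holds once the primes $p$ with $2p-1 \le k$ are inverted
(Theorem~\ref{thm:positive}). For example, in ranks three and four it suffices to invert~$2$.

In Section~\ref{sec:homeo} we treat actions by homeomorphisms. Here it is enough to invert the
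primes with $2p \le k$, and each of these primes is needed, even for free minimal actions on the
Cantor set (Theorem~\ref{thm:homeo}). So the HK conjecture holds for all Cantor minimal
$\Z^k$-systems if and only if $k \le 3$.

In Section~\ref{sec:k-graphs} we turn to $k$-graphs. For each prime $p$ and each $k \ge 2p-1$ we
construct a finite strongly connected aperiodic $k$-graph whose groupoid homology is annihilated
by $p$, but whose $K$-theory has an element of order $p^2$. This completes the proof of our main
result, Theorem~\ref{thm:main}: \emph{for a subring $R \subseteq \Q$, the
isomorphism~\eqref{eq:HK} holds after tensoring with $R$ for all ample Deaconu--Renault groupoids
of rank $k$ if and only if every prime $p$ with $2p-1 \le k$ is invertible in $R$.} Thus the
range $k \le 2$ obtained in \cite{FKPS} is exactly the range in which the conjecture holds
integrally. The same examples show that the $K$-theory of a $3$-graph algebra is not determined
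by the skeleton, which settles a question discussed in \cite{FGS}. A variant shows that
$H_0(\G) \to K_0(C^*(\G))$ need not be injective in rank three (see
\cite[Remarks 6.12 and~6.13]{FKPS}).

Finally, we prove that every row-finite one-vertex $k$-graph satisfies~\eqref{eq:HK}, and that
its $K$-theory is that of a tensor product of Cuntz algebras (Theorem~\ref{thm:one vertex}). This
removes the coprimality hypothesis from \cite[Corollary~7.12]{FKPS}, and confirms the conjecture
of Barlak, Omland and Stammeier \cite[Conjecture~5.11]{BOS} for one-vertex $k$-graphs. Bruce,
Kubota and Takeishi \cite{BKT} had previously dealt with the algebras that arise from integral
dynamics.

\section{Background}\label{sec:background}

\subsection{Groupoids and their homology}

Throughout, $X$ is a second-countable, locally compact, totally disconnected Hausdorff space, and
$\sigma$ is an action of $\N^k$ on $X$ by surjective local homeomorphisms. We call
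\[
\G(X,\sigma) = \{(x, m-n, y) \in X \times \Z^k \times X : \sigma^m(x) = \sigma^n(y)\}
\]
an \emph{ample Deaconu--Renault groupoid of rank $k$}. Its full and reduced $C^*$-algebras agree.
Put $\G = \G(X,\sigma)$, let $c(x,n,y) = n$, and let $\HH = \G \times_c \Z^k$ be the skew
product, on which $\Z^k$ acts by translation. We need three facts from \cite{FKPS}.
\begin{enumerate}
\item[(G1)] The groupoid $\HH$ is AF. That is, it is an increasing union of open subgroupoids of
the form $\mathcal{R}(\psi) = \{(y,y') : \psi(y) = \psi(y')\}$, with $\psi$ a local homeomorphism
of zero-dimensional spaces. The map $[1_U] \mapsto [1_U]$ is an isomorphism
$H_0(\HH) \to K_0(C^*(\HH))$ \cite[Corollary~5.2, Lemma~6.1]{FKPS}.
\item[(G2)] We have $H_n(\G) \cong H_n(\Z^k, H_0(\HH))$. This group is zero for $n > k$, and
$H_k(\G)$ is a subgroup of the free abelian group $C_c(X,\Z)$
\cite[Theorem~6.5, Lemma~6.9]{FKPS}.
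\item[(G3)] Takai duality gives $C^*(\HH) \rtimes \Z^k \cong C^*(\G) \otimes \mathcal{K}(\ell^2(\Z^k))$
\cite[Lemma~6.6]{FKPS}. If $X$ is compact, this carries $1_{X \times \{0\}}$ to $1 \otimes e_{00}$.
\end{enumerate}

The following notation extends that of \cite[Definition~5.1]{FKPS}.

\begin{definition}
For a unital subring $R \subseteq \Q$, let $\M_R$ be the class of ample Hausdorff groupoids $\G$
such that $K_j(C^*_r(\G)) \otimes R \cong \bigoplus_{i \ge 0} H_{2i+j}(\G) \otimes R$ for
$j = 0,1$. We write $\M$ for $\M_\Z$.
\end{definition}

\begin{remark}\label{rmk:test}
Suppose that the prime $p$ is not invertible in $R$. Tensoring with $R$ commutes with taking
torsion subgroups, and does not change $p$-primary torsion. So if the torsion subgroup of
$H_*(\G)$ is annihilated by $p$ and $K_*(C^*_r(\G))$ has an element of order $p^2$, then
$\G \notin \M_R$.
\end{remark}

\subsection{\texorpdfstring{$k$}{k}-graphs}

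We follow the conventions of \cite{KP}. All our $k$-graphs $\Lambda$ have finitely many edges and
are strongly connected. The path groupoid $\G_\Lambda = \G(\Lambda^\infty,\sigma)$ is then minimal,
and $C^*(\G_\Lambda) \cong C^*(\Lambda)$. We call $\Lambda$ \emph{aperiodic} if each vertex is the
range of an infinite path $x$ whose shifts $\sigma^n(x)$, $n \in \N^k$, are distinct. In that case
$\G_\Lambda$ is effective \cite[Section~4]{KP}.

The \emph{skeleton} of $\Lambda$ is the $k$-coloured graph of its edges. Let $M_1, \dots, M_k$ be
the vertex matrices. By \cite[Proposition~7.6]{FKPS}, $H_*(\G_\Lambda)$ is the homology of Evans'
complex \cite{Evans}, which is the Koszul complex of the maps $I - M_i^t$ on $\Z\Lambda^0$. So it
depends only on the skeleton. Each $I - M_i^t$ induces zero on this homology
\cite[Lemma~6.3]{FKPS}.

We regard directed graphs as $1$-graphs. The $C^*$-algebra of a cartesian product is the tensor
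product of the $C^*$-algebras \cite[Corollary~3.5]{KP}. If a finite group $G$ acts freely on
$\Lambda$, then $\Lambda/G$ is a $k$-graph, and \cite[Theorem~5.7]{KP} and the Green--Julg theorem
give
\begin{equation}\label{eq:quotient}
K_*(C^*(\Lambda/G)) \cong K_*^G(C^*(\Lambda)).
\end{equation}
The class of the vertex projection $s_{Gv}$ corresponds to that of $\sum_{g \in G} s_{gv}$.

\subsection{\texorpdfstring{$K$}{K}-theory and spectra}

We work in the $\infty$-category of spectra, and write $\Sph$ for the sphere spectrum, $KU$ for
the complex $K$-theory spectrum, and $HR$ for the Eilenberg--MacLane spectrum of $R$. We write
$\bV_n(\bE) = \pi_n(\bV \wedge \bE)$. We use the following standard results.
\begin{enumerate}
\item[(K1)] There is a functor $A \mapsto \bK(A)$ from $C^*$-algebras to $KU$-modules with
$\pi_*\bK(A) = K_*(A)$ \cite{LN, BEL}.
\item[(K2)] A symmetric monoidal groupoid has a connective group-completion spectrum. This
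construction is functorial and preserves filtered colimits and finite products. By the
Barratt--Priddy--Quillen theorem it takes finite sets and bijections to $\Sph$ \cite{Segal}.
\item[(K3)] Let $\mathcal{P}(A)$ be the groupoid of projections and partial isometries in matrices
over $A$, under block sum. There is a natural map from the spectrum of $\mathcal{P}(A)$ to
$\bK(A)$ that takes a projection to its $K_0$-class. For unital $A$ this comes from the comparison
map between algebraic and topological $K$-theory \cite{Rosenberg, LN}. In general, apply it to the
map $A^+ \to \C$ from the unitisation and pass to fibres.
\item[(K4)] If $\Z^k$ acts on a separable $C^*$-algebra $A$, then $A \to A \rtimes \Z^k$ induces an
equivalence from the homotopy orbit spectrum $\bK(A)_{h\Z^k}$ to $\bK(A \rtimes \Z^k)$. This is the
Baum--Connes isomorphism with coefficients for $\Z^k$, in its Davis--L\"uck form; see \cite{Kranz}
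and \cite[Example~1.2]{Bunke}.
\item[(K5)] For $i > 0$ the group $\pi_i(\Sph)$ is finite, and it has no $p$-torsion if
$i < 2p-3$. This is Serre's theorem.
\end{enumerate}

Cohomology of compact spaces is \v{C}ech cohomology. We write $\Z_p$ for the cyclic group of
order $p$. A free action of $\Z_p$ on a compact space determines a line bundle $L$ on the
quotient, associated to the standard character, and $L^{\otimes p}$ is trivial. The class
$y = c_1(L)$ is pulled back from the generator of $H^*(B\Z_p;\Z) = \Z[y]/(py)$. Every power of this
generator is nonzero in $H^*(B\Z_p;\F_p)$.

\section{Deaconu--Renault groupoids}\label{sec:DR}

In this section we attach to $\G(X,\sigma)$ a spectrum that records both its homology and its
$K$-theory. We then split a Postnikov section of $KU$ to obtain~\eqref{eq:HK} away from the small
primes. We start with the skew product.

\begin{lemma}\label{lem:AF}
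Let $\HH$ be an AF groupoid with an action of $\Z^k$, and let $A = C^*(\HH)$. There are a spectrum
$\bF$ with an action of $\Z^k$ and an equivariant map $\bF \to \bK(A)$ such that
\begin{enumerate}
\item the spectrum $\bF$ is a filtered colimit of finite wedges of copies of $\Sph$;
\item the map $\pi_0\bF \to K_0(A)$ is an isomorphism; and
\item the induced map $KU \wedge \bF \to \bK(A)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Following \cite{Li}, let $\mathcal{B} \subseteq \mathcal{P}(A)$ be the following subgroupoid. Its
objects are the diagonal matrices whose entries are indicator functions of compact open subsets of
$\HH^{(0)}$. Its morphisms $P \to Q$ are the matrices $V$ with $V^*V = P$ and $VV^* = Q$ whose
entries are indicator functions of compact open bisections. These matrices are the compact open
bisections of $\HH \times (\N \times \N)$, so they are closed under composition. The symmetric
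monoidal groupoid $\mathcal{B}$ is invariant under $\Z^k$. Let $\bF$ be its spectrum. Then (K3)
gives an equivariant map $\bF \to \bK(A)$.

Call a finite-dimensional subalgebra $D \subseteq A$ \emph{standard} if it is spanned by a system
of matrix units $e^v_{ij}$ that are indicator functions of pairwise disjoint nonempty compact open
bisections. Here $v$ indexes the simple summands of $D$.

Any finitely many compact open bisections lie in a single $\mathcal{R}(\psi)$. Let $U$ be the union
of their ranges and sources. As $U$ is compact and open, we can partition $\psi(U)$ into finitely
many compact open sets $V$ such that $U \cap \psi^{-1}(V)$ is a disjoint union of compact open sets
$V_i$, each mapped homeomorphically onto $V$. After refining the partition, each of the given
bisections is a union of sets $(V_i \times V_j) \cap \mathcal{R}(\psi)$. So their indicator
functions lie in a standard subalgebra. Hence the standard subalgebras form a directed set with
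dense union in $A$, and $\mathcal{B}$ is the directed union of the subgroupoids $\mathcal{B}_D$ of
matrices with entries in $D$.

An indicator function in $D$ is a sum of matrix units. So an object of $\mathcal{B}_D$ determines,
for each $v$, the finite set of occurrences of projections $e^v_{ii}$ on its diagonal, and a
morphism is precisely a family of bijections between these sets. By (K2), the spectrum of
$\mathcal{B}_D$ is $\bigvee_v \Sph$. Its map to $\bK(D) \simeq \bigvee_v KU$ takes the $v$th
generator to $[e^v_{11}]$. So (2) and (3) hold for each $D$. Passing to the colimit and using
continuity of $K$-theory proves all three statements.
\end{proof}

\begin{proposition}\label{prp:spectrum}
Let $\G = \G(X,\sigma)$. Let $\bF$ be the spectrum of Lemma~\ref{lem:AF} for
$\HH = \G \times_c \Z^k$, and let $\bE = \bF_{h\Z^k}$. Then
\[
KU_n(\bE) \cong K_n(C^*(\G)) \quad\text{ and }\quad H_n(\bE;R) \cong H_n(\G) \otimes R
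\]
for all $n$ and all subrings $R \subseteq \Q$. If $\bV$ is a spectrum with $\pi_t\bV = 0$ for
$n-k \le t \le n$, then $\bV_n(\bE) = 0$.
\end{proposition}

\begin{proof}
Smash products commute with homotopy orbits. So Lemma~\ref{lem:AF}(3) and (K4) give
$KU \wedge \bE \simeq \bK(C^*(\HH) \rtimes \Z^k)$, and the first isomorphism follows from (G3).

By (G1) and Lemma~\ref{lem:AF}, we have $\pi_t(\bV \wedge \bF) \cong \pi_t\bV \otimes H_0(\HH)$
equivariantly, for every $\bV$. So the homotopy orbit spectral sequence is
\[
E^2_{s,t} = H_s(\Z^k, \pi_t\bV \otimes H_0(\HH)) \Longrightarrow \bV_{s+t}(\bE).
\]
It comes from the skeleta of $B\Z^k = \T^k$, and is concentrated in the columns $0 \le s \le k$.
This gives the last statement. Taking $\bV = HR$ and using (G2) gives the second isomorphism.
\end{proof}

For $R \subseteq \Q$, let $\Sph_R$ be the corresponding localisation of $\Sph$, and let
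$\bW = KU \wedge \Sph_R$. So $\pi_t\bW$ is $R$ for even $t$ and zero for odd $t$. We write
$\bW[a,b]$ for the Postnikov section of $\bW$ that retains the homotopy groups in degrees
$a \le t \le b$. The next lemma is classical, and we include the short proof.

\begin{lemma}\label{lem:split}
Let $m \ge 1$, and suppose that every prime $p \le m$ is invertible in $R$. If $[a,b]$ contains at
most $m$ even integers, then $\bW[a,b]$ is the wedge of the spectra $\Sigma^t HR$ over the even
$t \in [a,b]$.
\end{lemma}

\begin{proof}
By (K5) we have $\pi_i(\Sph_R) = 0$ for $0 < i < 2m-1$. So the cofibre of $\Sph_R \to HR$ is
$(2m-1)$-connected. Since $H^r(\Sph_R;R) = 0$ for $r \ge 2$, it follows that
$[HR, \Sigma^r HR] = 0$ for $2 \le r \le 2m-1$.

We may assume that $a$ and $b$ are even, and we argue by induction on $b-a \le 2m-2$. If
$\bW[a,b-2]$ splits, then the components of the Postnikov invariant
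$\bW[a,b-2] \to \Sigma^{b+1}HR$ lie in the groups $[HR,\Sigma^r HR]$ with $3 \le r \le 2m-1$. So
this invariant is zero, and $\bW[a,b]$ splits.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $R \subseteq \Q$ be a subring in which every prime $p$ with $2p-1 \le k$ is invertible. Then
every ample Deaconu--Renault groupoid of rank $k$ belongs to $\M_R$.
\end{theorem}

\begin{proof}
Let $m = \lceil k/2 \rceil$, so that every prime $p \le m$ is invertible in $R$. Let $\G$ and $\bE$
be as in Proposition~\ref{prp:spectrum}. The last statement of that proposition shows that the
cofibre of $\bW[n-k,\infty) \to \bW$ and the fibre of $\bW[n-k,\infty) \to \bW[n-k,n]$ make no
contribution in degree $n$. Hence
\[
K_n(C^*(\G)) \otimes R \cong \bW_n(\bE) \cong \bW[n-k,n]_n(\bE).
\]
If $k$ or $n$ is odd, then $[n-k,n]$ contains $m$ even integers. Lemma~\ref{lem:split} then
identifies the right-hand side with the sum of the groups $H_s(\G) \otimes R$ for which
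$0 \le s \le k$ and $s \equiv n \pmod 2$, as required.

By Bott periodicity, the only remaining case is $n = k = 2m$. Since $H_{k+1}(\bE;R) = 0$, the
cofibre sequence $\bW[2,k] \to \bW[0,k] \to HR$ gives an exact sequence
\[
0 \to \bW[2,k]_k(\bE) \to K_0(C^*(\G)) \otimes R \to H_k(\G) \otimes R
\xrightarrow{\ \delta\ } \bW[2,k]_{k-1}(\bE).
\]
The map $\bW[2,k]_{k-1}(\bE) \to \bW[2,k-2]_{k-1}(\bE)$ is injective, because
$H_{-1}(\bE;R) = 0$. Its composite with $\delta$ is the connecting map for
$\bW[2,k-2] \to \bW[0,k-2] \to HR$, and this sequence splits by Lemma~\ref{lem:split}. So
$\delta = 0$. By (G2), $H_k(\G) \otimes R$ is a free $R$-module, so the resulting short exact
sequence splits. A last application of Lemma~\ref{lem:split} gives
$\bW[2,k]_k(\bE) \cong \bigoplus_{i=0}^{m-1} H_{2i}(\G) \otimes R$.
\end{proof}

\section{Actions by homeomorphisms}\label{sec:homeo}

In this section $X$ is compact and each $\sigma^n$ is a homeomorphism, so that
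$\G(X,\sigma) \cong X \rtimes \Z^k$. We first extend the range of Theorem~\ref{thm:positive} by one
for these groupoids. We then construct minimal systems which show that it cannot be extended any
further.

Let $\Omega_X$ be the mapping torus, that is, the quotient of $X \times \R^k$ by the relation
$(\sigma^n(x),t) \sim (x,t+n)$. It is a compact metrisable space of dimension $k$, and it has a
projection $\pi : \Omega_X \to \T^k$. We have $H^j(\Omega_X;\Z) \cong H^j(\Z^k, C(X,\Z))$,
naturally in $X$. Connes' Thom isomorphism \cite{Connes} and Poincar\'e duality for $\Z^k$ give
\begin{equation}\label{eq:torus}
K_j(C(X) \rtimes \Z^k) \cong K^{j+k}(\Omega_X) \quad\text{ and }\quad
H_n(X \rtimes \Z^k) \cong H^{k-n}(\Omega_X;\Z)
\end{equation}
(see \cite{FH} and \cite[Section~3.1]{Matui-2012}).

\begin{proposition}\label{prp:homeo positive}
If every prime $p$ with $2p \le k$ is invertible in $R$, then $X \rtimes \Z^k$ belongs to $\M_R$.
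\end{proposition}

\begin{proof}
If $k$ is even or $k = 1$, this is Theorem~\ref{thm:positive}. So let $k = 2m+1$ with $m \ge 1$.
Write $\Omega = \Omega_X$ as an inverse limit of finite complexes $P_i$ of dimension at most $k$,
and put $\bV^j(\Omega) = \varinjlim \bV^j(P_i)$ for each spectrum $\bV$. This group vanishes if
$\pi_t\bV = 0$ for $-j \le t \le k-j$. Since $\bW$ has no odd homotopy, it follows that
$K^j(\Omega) \otimes R \cong \bW[0,2m]^j(\Omega)$ for $j = 0,1$. So we have exact sequences
\[
H^{j-1}(\Omega;R) \to \bW[2,2m]^j(\Omega) \to K^j(\Omega) \otimes R \to H^j(\Omega;R).
\]
The right-hand map is the rank for $j = 0$ and the determinant for $j = 1$. These are split
surjections, with sections given by trivial bundles and by the inclusion $U(1) \subseteq U$. The
left-hand map is therefore zero for $j = 1$, and it is trivially zero for $j = 0$. Now
Lemma~\ref{lem:split} gives $K^j(\Omega) \otimes R \cong \bigoplus_{i=0}^m H^{2i+j}(\Omega;R)$, and
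the result follows from~\eqref{eq:torus}.
\end{proof}

For the examples, fix a prime $p$. Let $S = (\Z_p)^{\Z^k}$ be the full shift, with
$\sigma^n(x)(m) = x(m+n)$. The group $\Z_p$ acts freely on $S$ by adding constants, and this action
commutes with $\sigma$. Let $Q = \Omega_S/\Z_p = \Omega_{S/\Z_p}$.

\begin{lemma}\label{lem:Bernoulli}
The torsion subgroup of $H^*(Q;\Z)$ is annihilated by $p$. If $k \ge 2p$, then $y^p \ne 0$ in
$H^{2p}(Q;\Z)$.
\end{lemma}

\begin{proof}
For each finitely supported $b : \Z^k \to \Z_p$, let $f_b$ be the indicator function of the set of
$x \in S$ that agree with $b$ on its support. The $f_b$ form a basis of $C(S,\Z)$. We have
$f_0 = 1$, and $\Z^k$ permutes the other $f_b$ freely. So $C(S,\Z)$ is the direct sum of the trivial
module $\Z$ and a free $\Z[\Z^k]$-module. The cohomology of $\Z^k$ with coefficients in a free
module is free abelian and concentrated in degree $k$. Hence the relative cohomology of the map
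$\pi : \Omega_S \to \T^k$ is free abelian and concentrated in degree $k+1$.

The map $\pi$ is $\Z_p$-equivariant for the trivial action on $\T^k$. The spectral sequence of the
Borel construction shows that its relative equivariant cohomology is zero in degrees at most $k$,
and torsion-free in degree $k+1$. Since $\Z_p$ acts freely on $\Omega_S$, the long exact sequence
now shows that
\[
H^j(\T^k \times B\Z_p;\Z) \to H^j(Q;\Z)
\]
is injective with torsion-free cokernel for $j \le k$. As $H^j(Q;\Z) = 0$ for $j > k$, both
statements follow from the K\"unneth formula.
\end{proof}

To obtain a minimal system with the same features, we use a substitution of Thue--Morse type.

\begin{proposition}\label{prp:minimal}
If $k \ge 2p$, then there is a free minimal action of $\Z^k$ on a Cantor set $X$ such that the
torsion subgroup of $H_*(X \rtimes \Z^k)$ is annihilated by $p$, and $K_*(C(X) \rtimes \Z^k)$ has an
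element of order $p^2$.
\end{proposition}

\begin{proof}
Choose $\ell \ge 2$ and a block $w : \{0,\dots,\ell-1\}^k \to \Z_p$ that contains a translate of
every pattern $\{0,1\}^k \to \Z_p$. Define $\theta : S \to S$ by
\[
\theta(x)(\ell m + r) = x(m) + w(r) \qquad (m \in \Z^k,\ r \in \{0,\dots,\ell-1\}^k).
\]
Then $\theta$ commutes with $\Z_p$, and $\theta \circ \sigma^n = \sigma^{\ell n} \circ \theta$. So
$\Theta[x,t] = [\theta(x), \ell t]$ defines a $\Z_p$-equivariant map $\Omega_S \to \Omega_S$. Let
\[
\widetilde\Omega = \{(z_n)_{n \ge 0} : z_n \in \Omega_S \text{ and } \Theta(z_{n+1}) = z_n\},
\qquad \widetilde X = \{z \in \widetilde\Omega : \pi(z_0) = 0\}.
\]
Let $v \in \R^k$ act on $\widetilde\Omega$ by translating $z_n$ by $\ell^{-n}v$. Then $\widetilde X$
is $\Z^k$-invariant, and $\widetilde\Omega$ is its mapping torus. For $z \in \widetilde X$ we have
$\pi(z_n) \in \ell^{-n}\Z^k/\Z^k$. So $\widetilde X$ is an inverse limit of spaces each of which is a
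finite union of copies of $S$. It is therefore nonempty, compact, metrisable and totally
disconnected. Let $X = \widetilde X/\Z_p$. If $v \in \Z^k$ fixes a point of $X$, then
$\ell^{-n}v \in \Z^k$ for all $n$. So the action on $X$ is free.

To prove minimality, call a pattern on a finite box \emph{legal} if it occurs in $\theta^m(P)$ for
some $m$ and some $P : \{0,1\}^k \to \Z_p$. Let $z \in \widetilde X$ and write $z_n = [x,t]$. For
every $m$, the point $x$ is a shift of an element of $\theta^m(S)$. Taking $\ell^m$ larger than the
sides of a given box shows that every pattern in $x$ is legal. Conversely, each element of
$\theta(S)$ contains $w + a$ for some constant $a$, and so contains every $P$. As $x$ is a shift of
an element of $\theta^m(\theta(S))$, every legal pattern occurs in $x$.

Now let $z' \in \widetilde X$, with $z'_n = [x',t']$. By the preceding paragraph, $x'$ lies in the
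orbit closure of $x$. Since $t - t' \in \ell^{-n}\Z^k$, the point $z'_n$ is a limit of points
$(v \cdot z)_n$ with $v \in \Z^k$. This holds for every $n$, so $z'$ lies in the orbit closure of
$z$. Thus $\widetilde X$ and $X$ are minimal. Being infinite, $X$ is a Cantor set.

We have $\Omega_X = \widetilde\Omega/\Z_p = \varprojlim (Q,\Theta)$, and so
$H^*(\Omega_X;\Z) = \varinjlim H^*(Q;\Z)$. Every torsion element of the limit comes from a torsion
element at a finite stage. Also $\Theta^*y = y$, because $\Theta$ is equivariant. By
Lemma~\ref{lem:Bernoulli}, the torsion subgroup of $H^*(\Omega_X;\Z)$ is annihilated by $p$, and
$y^p \ne 0$ in $H^{2p}(\Omega_X;\Z)$.

Let $u = [L] - 1 \in K^0(\Omega_X)$, which is nilpotent. The relation $(1+u)^p = 1$ has the form
$pu(1 + uf(u)) = -u^p$ for an integer polynomial $f$. So $pu \in u^2K^0(\Omega_X)$, and by iteration
$u$ has $p$-power order. If $pu$ were zero, then $L^{\oplus p}$ would be stably trivial, and we
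would have $y^p = c_p(L^{\oplus p}) = 0$. So $u$ has order at least $p^2$, and the result follows
from~\eqref{eq:torus}.
\end{proof}

\begin{theorem}\label{thm:homeo}
Let $k \ge 1$ and let $R \subseteq \Q$ be a subring. The following are equivalent:
\begin{enumerate}
\item every prime $p$ with $2p \le k$ is invertible in $R$;
\item $X \rtimes \Z^k \in \M_R$ for every action of $\Z^k$ on a compact metrisable totally
disconnected space $X$; and
\item $X \rtimes \Z^k \in \M_R$ for every free minimal action of $\Z^k$ on a Cantor set $X$.
\end{enumerate}
In particular, the HK conjecture holds for all free minimal Cantor $\Z^k$-systems if and only if
$k \le 3$.
\end{theorem}

\begin{proof}
Proposition~\ref{prp:homeo positive} gives \mbox{(1)\;$\implies$\;(2)}, and
\mbox{(2)\;$\implies$\;(3)} is trivial. Proposition~\ref{prp:minimal} and Remark~\ref{rmk:test} give
\mbox{(3)\;$\implies$\;(1)}.
\end{proof}

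\begin{remark}
The class $u$ has finite order, so it is invisible to traces. These examples therefore do not
decide the gap-labelling problem studied in \cite{Matui-2026}.
\end{remark}

\section{\texorpdfstring{$k$}{k}-graphs}\label{sec:k-graphs}

In this section we first construct finite complexes that carry a suitable flat vector bundle. We
then realise their $K$-theory inside that of $k$-graph algebras, and deduce that
Theorem~\ref{thm:positive} is sharp. Next we show that the map from $H_0$ to $K_0$ can have a kernel
in rank three. We finish with $k$-graphs that have one vertex.

\subsection{A tower of finite complexes}

Fix a prime $p$ and an integer $d \ge 1$, and let $G = (\Z_p)^d$. Let $Y_1,\dots,Y_d$ be copies of
the complete bipartite graph with vertex classes $\Z_p \times \{0\}$ and $\Z_p \times \{1\}$,
regarded as $1$-dimensional complexes. Let $G$ act on $Y_j$ by
\[
g \cdot (a,0) = (a + g_j, 0), \qquad g \cdot (b,1) = (b + g_j - g_{j-1}, 1),
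\]
where $g_0 := 0$. If $g \ne 0$ and $j$ is the least index with $g_j \ne 0$, then $g$ fixes no vertex
or edge of $Y_j$. So $G$ acts freely on $Y_1 \times \dots \times Y_d$. Put
\[
Z_d = (Y_1 \times \dots \times Y_d)/\{g \in G : g_d = 0\}, \qquad
B_d = (Y_1 \times \dots \times Y_d)/G.
\]
Then $Z_d$ is a free $\Z_p$-space, and its quotient $B_d$ is a connected finite complex. Let $\rho$
be the permutation representation of $G$ on $\Z_p$ given by the coordinate $g_d$. The associated
vector bundle on $B_d$ is $\bigoplus_{i=0}^{p-1} L^{\otimes i}$, and we write $\rho$ for its class in
$K^0(B_d)$ as well.

For $p = 2$ the $B_d$ are real Bott manifolds. These are flat, and the use of flat manifolds in
connection with the HK conjecture is due to Deeley \cite{Deeley}. The chains in the next proof are
the ones familiar from proofs of the Borsuk--Ulam theorem for $\Z_p$.

\begin{lemma}\label{lem:index}
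The map $H^i(B\Z_p;\F_p) \to H^i(B_d;\F_p)$ is injective for $i \le d$.
\end{lemma}

\begin{proof}
Let $t$ be the generator of $\Z_p$. Put $\tau_i = t - 1$ for odd $i$, and
$\tau_i = 1 + t + \dots + t^{p-1}$ for even $i$. We claim that $Z_d$ has singular chains
$c_0,\dots,c_d$ with coefficients in $\F_p$ such that $c_0$ is a point and
$\partial c_i = \tau_i c_{i-1}$. For $d = 1$ this holds because $Z_1 = Y_1$ is connected.

Suppose that the claim holds for $d$. We have $Z_{d+1} = (Z_d \times Y_{d+1})/\Z_p$, where
$a \in \Z_p$ acts on $Y_{d+1}$ by fixing each $(b,0)$ and sending $(b,1)$ to $(b-a,1)$. Define
$\iota : Z_d \to Z_{d+1}$ by $\iota(z) = [z,(0,1)]$. Then
\[
a \cdot \iota(z) = [z,(a,1)] = [a \cdot z,(0,1)] = \iota(a \cdot z),
\]
so $\iota$ is equivariant. Moving along the edge from $(0,1)$ to $(0,0)$ gives a homotopy from
$\iota$ to the map $z \mapsto [z,(0,0)]$, which factors through $B_d$. The chain $\tau_{d+1}c_d$ is a
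cycle, since $\tau_{d+1}\tau_d = 0$. Its image in $B_d$ is zero, since $\tau_{d+1}$ has augmentation
zero in $\F_p$. So $\iota(\tau_{d+1}c_d) = \partial c_{d+1}$ for some $c_{d+1}$. The chains
$\iota(c_0),\dots,\iota(c_d),c_{d+1}$ prove the claim for $d+1$.

Let $P_*$ be the periodic free resolution of $\F_p$ over $\F_p[\Z_p]$, with differentials $\tau_i$.
The images of the $c_i$ under a classifying map $Z_d \to E\Z_p$ define an augmentation-preserving
chain map from $P_*$ to the singular complex of $E\Z_p$ in degrees at most $d$. It extends to a chain
homotopy equivalence of resolutions. The complex of coinvariants of $P_*$ has zero differential. So
for $i \le d$ the chain $c_i$ projects to a cycle in $B_d$ whose image generates
$H_i(B\Z_p;\F_p)$. Dualising proves the lemma.
\end{proof}

\begin{lemma}\label{lem:order}
If $d \ge 2p-2$, then $\rho \notin pK^0(B_d)$, and the class of $1$ in $K^0(B_d)/\rho K^0(B_d)$ has
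order $p^r$ for some $r \ge 2$.
\end{lemma}

\begin{proof}
Modulo $p$, the total Chern class of $\rho$ is $\prod_{i=0}^{p-1}(1+iy) = 1 - y^{p-1}$. By
Lemma~\ref{lem:index}, its component in degree $2p-2$ is nonzero. On the other hand, for any
$\xi \in K^0(B_d)$ we have $c(p\xi) = c(\xi)^p \equiv \sum_i c_i(\xi)^p \pmod p$, which has no
component in that degree. So $\rho \notin pK^0(B_d)$.

Elements of rank zero in $K^0(B_d)$ are nilpotent. Applying this to $p - \rho$ shows that
$p^n \in \rho K^0(B_d)$ for large $n$. If $p = \rho\xi$, then $\xi$ has rank one and so is
invertible. This gives $\rho = p\xi^{-1}$, a contradiction.
\end{proof}

\subsection{Counterexamples in rank \texorpdfstring{$2p-1$}{2p-1}}

We use the equivariant Kasparov category $KK^G$. It is triangulated, extensions with equivariant
completely positive sections give exact triangles, and tensoring with a $G$-$C^*$-algebra is exact
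\cite{MN}. Let $E$ be a finite directed graph with no sinks or sources on which $G$ acts, and let
$X_E$ be its graph correspondence. Pimsner's Toeplitz extension
\cite[Theorems 4.4 and~4.9, Remark~4.10]{Pimsner} gives an exact triangle
\begin{equation}\label{eq:Pimsner}
\Sigma C^*(E) \longrightarrow C(E^0) \xrightarrow{\ 1 - [X_E]\ } C(E^0) \longrightarrow C^*(E)
\end{equation}
in $KK^G$, in which the last map is the inclusion. We say that $C^*(E)$ is a cofibre of $1 - [X_E]$.

Let $Y$ be one of the $Y_j$, with vertex set $Y^0$ and edge set $Y^1$. Let $E(Y)$ be the directed
graph with vertex set $Y^0 \sqcup Y^1$ that has a loop at every vertex, and one edge in each
direction between each $e \in Y^1$ and each of its two endpoints. This graph is strongly connected,
and $G$ acts on it.

\begin{lemma}\label{lem:summand}
The algebra $\Sigma C(Y)$ is a direct summand of $C^*(E(Y))$ in $KK^G$.
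\end{lemma}

\begin{proof}
For $i = 0,1$, let $\partial_i : Y^1 \to Y^0$ give the endpoint in the class $\Z_p \times \{i\}$. The
loops contribute the identity to $[X_{E(Y)}]$. The other edges contribute
$a = \partial_0^* + \partial_1^* \in KK^G(C(Y^0),C(Y^1))$ and a class
$a' \in KK^G(C(Y^1),C(Y^0))$. So, after exchanging the two summands of its target, $1 - [X_{E(Y)}]$
is $-(a \oplus a')$. By~\eqref{eq:Pimsner}, a cofibre of $a$ is a direct summand of $C^*(E(Y))$.

The extension $0 \to \Sigma C(Y^1) \to C(Y) \to C(Y^0) \to 0$ has boundary class
$\pm(\partial_1^* - \partial_0^*)$. So, by Bott periodicity, $\Sigma C(Y)$ is a cofibre of
$\partial_1^* - \partial_0^*$. This class is the composite of $a$ with the automorphism of $C(Y^0)$
in $KK^G$ that is $-1$ on the first vertex class and $1$ on the second. Hence the two cofibres are
isomorphic.
\end{proof}

Let $\Pi = E(Y_1) \times \dots \times E(Y_d)$. This is a $d$-graph on which $G$ acts freely.
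Tensoring the decompositions of Lemma~\ref{lem:summand} shows that
$\Sigma^d C(Y_1 \times \dots \times Y_d)$ is a direct summand of $C^*(\Pi)$ in $KK^G$. So
\begin{equation}\label{eq:summand}
K^0(B_d) \text{ is a direct summand of } K_d^G(C^*(\Pi))
\end{equation}
as a module over the representation ring of $G$.

\begin{lemma}\label{lem:aperiodic}
Let $E$ be a finite strongly connected directed graph with an action of $G$, in which each vertex
receives at least two edges. Then $\Lambda = (\Pi \times E)/G$ is a strongly connected aperiodic
$(d+1)$-graph, and $\Lambda^\infty$ is a Cantor set.
\end{lemma}

\begin{proof}
Strong connectivity passes to products and quotients. Each vertex of $\Lambda$ receives at least two
edges of the last colour, so $\Lambda^\infty$ has no isolated points.

Each vertex of $\Pi \times E$ is the range of an infinite path $x = (x_1,\dots,x_{d+1})$ in which no
$x_j$ is eventually periodic. Suppose that the images of $\sigma^m(x)$ and $\sigma^n(x)$ in
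$\Lambda^\infty$ agree. Since the action is free, $\sigma^m(x) = g \cdot \sigma^n(x)$ for some
$g \in G$. Iterating, and using that $g$ has order dividing $p$, we obtain
$\sigma^{pm}(x) = \sigma^{pn}(x)$. So $m = n$.
\end{proof}

\begin{theorem}\label{thm:counterexample}
Let $p$ be a prime and let $k \ge 2p-1$. There are finite strongly connected aperiodic $k$-graphs
$\Lambda$ and $\Lambda'$ with the same skeleton such that
\begin{enumerate}
\item $H_*(\G_\Lambda)$ and $K_*(C^*(\Lambda'))$ are annihilated by $p$; and
\item $K_*(C^*(\Lambda))$ has an element of order $p^2$.
\end{enumerate}
The groupoid $\G_\Lambda$ is minimal and effective, and its unit space is a Cantor set.
\end{theorem}

\begin{proof}
Take $d = k-1$. Let $E$ be the graph with one vertex and $p+1$ loops. Let $G$ fix one loop and
permute the others as in $\rho$. Put
\[
\Lambda = (\Pi \times E)/G \quad\text{ and }\quad \Lambda' = (\Pi/G) \times E.
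\]
Lemma~\ref{lem:aperiodic} applies to both; for $\Lambda'$, use the trivial action on $E$. The
skeleton of each is obtained from that of $\Pi/G$ by adding $p+1$ loops of the last colour at every
vertex.

Since $I - M_k^t = -pI$ induces zero on $H_*(\G_\Lambda)$, this group is annihilated by $p$. We have
$C^*(\Lambda') \cong C^*(\Pi/G) \otimes \OO_{p+1}$, and $KK(\OO_{p+1},\OO_{p+1}) \cong \Z_p$ by the
universal coefficient theorem. This proves~(1).

In $KK^G(\C,\C)$ we have $1 - [X_E] = -\rho$. Tensoring~\eqref{eq:Pimsner} with $C^*(\Pi)$ and
using~\eqref{eq:quotient}, we obtain an exact sequence
\[
K_d^G(C^*(\Pi)) \xrightarrow{\ -\rho\ } K_d^G(C^*(\Pi)) \longrightarrow K_d(C^*(\Lambda)).
\]
By~\eqref{eq:summand}, the group $K^0(B_d)/\rho K^0(B_d)$ embeds in $K_d(C^*(\Lambda))$. So (2)
follows from Lemma~\ref{lem:order}.
\end{proof}

\begin{example}
Take $p = 2$ and $k = 3$. Each $Y_j$ is a square, $\Lambda$ has $16$ vertices, and $B_2$ is the Klein
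bottle. Here $K^0(B_2) = \Z \oplus \Z_2 u$ with $u = [L]-1$ and $u^2 = 0$, and $\rho = 2+u$. So
$K_0(C^*(\Lambda))$ contains $K^0(B_2)/\rho K^0(B_2) \cong \Z_4$, while each $H_n(\G_\Lambda)$ is a
vector space over $\F_2$.
\end{example}

Combining Theorems \ref{thm:positive} and~\ref{thm:counterexample} gives the main result of the
paper.

\begin{theorem}\label{thm:main}
Let $k \ge 1$ and let $R \subseteq \Q$ be a subring. The following are equivalent:
\begin{enumerate}
\item every prime $p$ with $2p-1 \le k$ is invertible in $R$;
\item every ample Deaconu--Renault groupoid of rank $k$ belongs to $\M_R$; and
\item $\G_\Lambda \in \M_R$ for every finite strongly connected aperiodic $k$-graph $\Lambda$.
\end{enumerate}
In particular, the HK conjecture holds for all ample Deaconu--Renault groupoids of rank $k$ if and
only if $k \le 2$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:positive} gives \mbox{(1)\;$\implies$\;(2)}, and \mbox{(2)\;$\implies$\;(3)} is
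trivial. Theorem~\ref{thm:counterexample} and Remark~\ref{rmk:test} give
\mbox{(3)\;$\implies$\;(1)}.
\end{proof}

\subsection{The map from \texorpdfstring{$H_0$}{H0} to \texorpdfstring{$K_0$}{K0}}

Let $\mu_0 : H_0(\G_\Lambda) \to K_0(C^*(\Lambda))$ be the natural map, which takes the class of a
vertex $v$ to $[s_v]$. It is the edge map of Kasparov's spectral sequence. So it is injective for
$k \le 2$, and for $k = 3$ its kernel is the image of the differential
$d^3_{3,0} : H_3(\G_\Lambda) \to H_0(\G_\Lambda)$ (see \cite[Theorem~6.10, Remark~6.12]{FKPS}).

\begin{proposition}
There is a finite strongly connected aperiodic $3$-graph $\Lambda$ for which $\mu_0$ is not
injective. In particular, $d^3_{3,0} \ne 0$.
\end{proposition}

\begin{proof}
Take $p = d = 2$, and let $\Gamma = \Pi/G$. Let $E$ have two vertices $v_1,v_2$, with three loops at
$v_1$, two loops at $v_2$, and three edges between $v_1$ and $v_2$. Let $G$ permute two of the loops
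at $v_1$ as in $\rho$ and fix everything else. Direct the three remaining edges so that
\[
[X_E] - 1 = N := \begin{pmatrix} \rho & 1 \\ 2 & 1 \end{pmatrix} \in KK^G(\C^2,\C^2).
\]
Let $\Lambda = (\Pi \times E)/G$, to which Lemma~\ref{lem:aperiodic} applies. It has the same
skeleton as $\Gamma \times E$. Replacing $\rho$ by $2$ in $N$ gives an integer matrix whose cokernel
is infinite cyclic and generated by the class of $v_1$. So $a \mapsto a \otimes v_1$ is an
isomorphism $H_0(\G_\Gamma) \to H_0(\G_\Lambda)$.

Let $\xi \in K_0^G(C^*(\Pi)) \cong K_0(C^*(\Gamma))$ be the image of $1 \in K^0(B_2)$
under~\eqref{eq:summand}, and let $\eta = (\rho - 2)\xi$. The class $\rho - 2 = [L]-1$ is nonzero by
Lemma~\ref{lem:order}, and $2([L]-1) = -([L]-1)^2 = 0$ because $B_2$ is $2$-dimensional. So $\eta$
has order two. The cokernel of $\mu_0$ for the $2$-graph $\Gamma$ is $H_2(\G_\Gamma)$, which is
torsion-free. Hence $\eta = \mu_0(a)$ for some nonzero $a \in H_0(\G_\Gamma)$.

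The element $\mu_0(a \otimes v_1)$ is the image of $(\eta,0)$ under the map
\[
K_0^G(C^*(\Pi))^2 = K_0^G(C^*(\Pi) \otimes C(E^0)) \to K_0^G(C^*(\Pi) \otimes C^*(E)).
\]
By~\eqref{eq:Pimsner} this map vanishes on the range of $N$, and $(\eta,0) = N(\xi,-2\xi)$. So
$a \otimes v_1$ is a nonzero element of the kernel of $\mu_0$.
\end{proof}

\subsection{One vertex \texorpdfstring{$k$}{k}-graphs}

When there is only one vertex, the spectrum $\bF$ of Lemma~\ref{lem:AF} is a localisation of $\Sph$,
and the action of $\Z^k$ on it amounts to a twist of $K$-theory over $\T^k$. The relationship between
such twists and bundles of UHF algebras is due to Dadarlat and Pennig \cite{DP}. We show that the
twists coming from $k$-graphs do not detect the factorisation rules.

For a commutative ring spectrum $\bV$, let $BGL_1(\bV)$ be the space that classifies group actions on
the $\bV$-module $\bV$. It is a connected infinite loop space with $\pi_1 = (\pi_0\bV)^\times$ and
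$\pi_{i+1} = \pi_i\bV$ for $i \ge 1$. Extension of scalars along a map of commutative ring spectra
induces an infinite loop map \cite{ABGHR}. We write $\OO_1 = C(\T)$.

\begin{theorem}\label{thm:one vertex}
Let $\Lambda$ be a $k$-graph with one vertex and with $n_i$ edges of colour $i$, where
$1 \le n_i < \infty$. Then there is an isomorphism
\[
K_*(C^*(\Lambda)) \cong K_*(\OO_{n_1} \otimes \dots \otimes \OO_{n_k})
\]
that preserves the class of the unit, and $\G_\Lambda$ belongs to $\M$. If $k \ge 2$ and
$\gamma = \gcd(n_1-1,\dots,n_k-1)$ is nonzero, then
\[
K_0(C^*(\Lambda)) \cong K_1(C^*(\Lambda)) \cong (\Z_\gamma)^{2^{k-2}}.
\]
\end{theorem}

\begin{proof}
Let $N = n_1 \cdots n_k$ and $A = C^*(\G_\Lambda \times_c \Z^k)$, and let
$q = 1_{\Lambda^\infty \times \{0\}} \in A$. The group $K_0(A)$ is the direct limit of copies of $\Z$
under multiplication by the $n_i$ (see \cite{Evans} or the proof of \cite[Proposition~7.6]{FKPS}). So
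$K_0(A) = \Z[1/N]$ with $[q] = 1$, and the $i$th generator of $\Z^k$ acts as multiplication by
$1/n_i$.

By Lemma~\ref{lem:AF}, the spectrum $\bF$ is connective, and its homology is $\Z[1/N]$ concentrated
in degree zero. So $N$ acts invertibly on $\bF$, and $q$ determines an equivalence
$\Sph[1/N] \simeq \bF$. The action of $\Z^k$ on $\bF$ is therefore classified by a pointed map
$f : \T^k \to BGL_1(\Sph[1/N])$. The action on $\bK(A) \simeq KU \wedge \bF \simeq KU[1/N]$ is
classified by the composite
\[
f' : \T^k \xrightarrow{\ f\ } BGL_1(\Sph[1/N]) \longrightarrow BGL_1(KU[1/N]).
\]

The suspension spectrum of $\T^k$ is a wedge of spheres $S^{|I|}$ indexed by the nonempty sets
$I \subseteq \{1,\dots,k\}$. So pointed homotopy classes of maps from $\T^k$ to an infinite loop
space $Z$ form the group $\bigoplus_I \pi_{|I|}(Z)$, naturally for infinite loop maps. The component
of $f'$ at $I = \{i\}$ is the unit $1/n_i$. If $|I| \ge 2$, then its component at $I$ lies in the
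image of
\[
\pi_{|I|-1}(\Sph[1/N]) \to \pi_{|I|-1}(KU[1/N]).
\]
This map is zero, because its domain is finite by (K5) and its codomain is torsion-free. So the
pointed homotopy class of $f'$ depends only on $n_1,\dots,n_k$.

It follows that $\bK(A)$, together with its $\Z^k$-action and the class $[q]$, depends only on the
$n_i$ up to equivalence. By (K4) and (G3), the same is true of $K_*(C^*(\Lambda))$ together with the
class of the unit. Comparing $\Lambda$ with the cartesian product of $k$ one-vertex graphs gives the
first isomorphism.

If $k = 1$, then $\G_\Lambda \in \M$ by Theorem~\ref{thm:positive}. If $\gamma = 0$, then
$\G_\Lambda = \Z^k$, which belongs to $\M$. So suppose that $k \ge 2$ and $\gamma \ne 0$. For
$a \ge 1$ and $b \ge 0$, put $e = \gcd(a,b)$. By the K\"unneth theorem, both $K$-groups of
$\OO_{a+1} \otimes \OO_{b+1}$ are $\Z_e$, so this algebra is $KK$-equivalent to
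$\OO_{e+1} \oplus \Sigma\OO_{e+1}$. The stated formula for the $K$-groups follows by induction.

Evans' complex for $\Lambda$ is the Koszul complex of the integers $1-n_1,\dots,1-n_k$. A change of
basis in $\Z^k$ turns it into the Koszul complex of $\gamma,0,\dots,0$. So
$H_n(\G_\Lambda) \cong (\Z_\gamma)^{\binom{k-1}{n}}$, as in \cite[Theorem~7.11]{FKPS}. The sum of
these groups over even $n$ and their sum over odd $n$ are both $(\Z_\gamma)^{2^{k-2}}$. Hence
$\G_\Lambda \in \M$.
\end{proof}

\begin{corollary}
If $\Lambda$ is as in Theorem~\ref{thm:one vertex}, each $n_i \ge 2$, and $C^*(\Lambda)$ is simple,
then $C^*(\Lambda) \cong \OO_{n_1} \otimes \dots \otimes \OO_{n_k}$.
\end{corollary}

\begin{proof}
Both algebras are unital Kirchberg algebras in the UCT class, by \cite[Theorem~5.5]{KP} and
\cite[Proposition~8.8]{Sims}. So the result follows from Theorem~\ref{thm:one vertex} and the
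Kirchberg--Phillips theorem \cite{Phillips}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGHR} M. Ando, A. J. Blumberg, D. Gepner, M. J. Hopkins and C. Rezk, \emph{An
$\infty$-categorical approach to $R$-line bundles, $R$-module Thom spectra, and twisted
$R$-homology}, J. Topol. \textbf{7} (2014).

\bibitem{BOS} S. Barlak, T. Omland and N. Stammeier, \emph{On the $K$-theory of $C^*$-algebras
arising from integral dynamics}, Ergodic Theory Dynam. Systems \textbf{38} (2018); arXiv:1512.04496.

\bibitem{BDGW} C. B\"onicke, C. Dell'Aiera, J. Gabe and R. Willett, \emph{Dynamic asymptotic
dimension and Matui's HK conjecture}, Proc. Lond. Math. Soc. \textbf{126} (2023); arXiv:2104.05885.

\bibitem{BKT} C. Bruce, Y. Kubota and T. Takeishi, \emph{Groupoid homology and $K$-theory for
algebraic actions from number theory}, arXiv:2407.01952.

\bibitem{Bunke} U. Bunke, \emph{$K$-theory of crossed products via homotopy theory},
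arXiv:2311.06562.

\bibitem{BEL} U. Bunke, A. Engel and M. Land, \emph{A stable $\infty$-category for equivariant
$KK$-theory}, arXiv:2102.13372.

\bibitem{Connes} A. Connes, \emph{An analogue of the Thom isomorphism for crossed products of a
$C^*$-algebra by an action of $\R$}, Adv. Math. \textbf{39} (1981).

\bibitem{DP} M. Dadarlat and U. Pennig, \emph{Unit spectra of $K$-theory from strongly self-absorbing
$C^*$-algebras}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{Deeley} R. J. Deeley, \emph{A counterexample to the HK-conjecture that is principal},
Ergodic Theory Dynam. Systems \textbf{43} (2023); arXiv:2106.01527.

\bibitem{DW} R. J. Deeley and R. Willett, \emph{The rational HK-conjecture: transformation groupoids
and a revised version}, arXiv:2402.06837.

\bibitem{Evans} D. G. Evans, \emph{On the $K$-theory of higher rank graph $C^*$-algebras}, New York
J. Math. \textbf{14} (2008).

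\bibitem{FKPS} C. Farsi, A. Kumjian, D. Pask and A. Sims, \emph{Ample groupoids: equivalence,
homology, and Matui's HK conjecture}, M\"unster J. Math. \textbf{12} (2019); arXiv:1808.07807.
Numbered references are to the 2018 preprint.

\bibitem{FGS} J. Fletcher, E. Gillaspy and A. Sims, \emph{Homotopy of product systems and $K$-theory
of Cuntz--Nica--Pimsner algebras}, arXiv:1911.00959.

\bibitem{FH} A. Forrest and J. Hunton, \emph{The cohomology and $K$-theory of commuting
homeomorphisms of the Cantor set}, Ergodic Theory Dynam. Systems \textbf{19} (1999).

\bibitem{Kranz} J. Kranz, \emph{An identification of the Baum--Connes and Davis--L\"uck assembly
maps}, M\"unster J. Math. \textbf{14} (2021); arXiv:2009.11964.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math.
\textbf{6} (2000).

\bibitem{LN} M. Land and T. Nikolaus, \emph{On the relation between $K$- and $L$-theory of
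$C^*$-algebras}, Math. Ann. \textbf{371} (2018).

\bibitem{Li} X. Li, \emph{Ample groupoids, topological full groups, algebraic $K$-theory spectra and
infinite loop spaces}, Forum Math. Pi \textbf{13} (2025).

\bibitem{LRT} J. Liu, J. Rosenberg and R. Trevi\~no, MR5056667, as cited in \cite{Matui-2026}.

\bibitem{Matui-2012} H. Matui, \emph{Homology and topological full groups of \'etale groupoids on
totally disconnected spaces}, Proc. Lond. Math. Soc. \textbf{104} (2012).

\bibitem{Matui-2016} H. Matui, \emph{\'Etale groupoids arising from products of shifts of finite
type}, Adv. Math. \textbf{303} (2016).

\bibitem{Matui-2026} H. Matui, \emph{HK and GL}, arXiv:2607.00577.

\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories},
Topology \textbf{45} (2006).

\bibitem{Phillips} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple
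$C^*$-algebras}, Doc. Math. \textbf{5} (2000).

\bibitem{Pimsner} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger
algebras and crossed products by $\Z$}, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997.

\bibitem{PY1} V. Proietti and M. Yamashita, \emph{Homology and $K$-theory of dynamical systems I.
Torsion-free ample groupoids}, Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:2006.08028.

\bibitem{PY2} V. Proietti and M. Yamashita, \emph{Chern character for torsion-free ample groupoids},
arXiv:2509.07663.

\bibitem{Rosenberg} J. Rosenberg, \emph{Comparison between algebraic and topological $K$-theory for
Banach algebras and $C^*$-algebras}, in Handbook of $K$-theory, Springer, 2005.

\bibitem{Scarparo} E. Scarparo, \emph{Homology of odometers}, Ergodic Theory Dynam. Systems
\textbf{40} (2020).

\bibitem{Segal} G. Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974).

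\bibitem{Sims} A. Sims, \emph{Gauge-invariant ideals in the $C^*$-algebras of finitely aligned
higher-rank graphs}, Canad. J. Math. \textbf{58} (2006).

\end{thebibliography}

\end{document}
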